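\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\disp}{disp}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}

\begin{document}

\title{Uniformization and commensurability of Brauer graph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16G20, 16E35; Secondary 05C05, 20F65}
\keywords{Brauer graph algebras, universal coverings, infinite Brauer trees, derived equivalences, amenability, commensurability}

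\begin{abstract}
We prove that the universal Brauer coverings of any two Brauer graph algebras of non-polynomial growth are derived equivalent, by tilting complexes of uniformly bounded size and degree. More generally, a Brauer tree of bounded valency is equivalent in this sense to the infinite trivalent tree if and only if it is non-amenable. We also show that a single rational number decides whether two Brauer graph algebras of non-polynomial growth have derived equivalent finite Brauer coverings.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we determine how far a Brauer graph algebra of non-polynomial growth can be simplified by coverings and derived equivalences together. Our main result is a uniformization theorem: whatever the graph, the multiplicities and the quantizing function, the universal Brauer covering is derived equivalent to one fixed category, that of the infinite trivalent tree (Theorem~\ref{thm:universal}). The equivalence is \emph{bounded}, meaning that the sizes and the degrees of its tilting complexes have a common bound. In particular, all these coverings have the same bounded derived category and the same stable module category. For finite coverings exactly one invariant survives, namely
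\[
\rho(\G)=\frac{1}{|\G_1|}\sum_{x\in\G_0}\frac1{m(x)},
\]
where $\G_0$ is the set of vertices, $\G_1$ is the set of edges and $m$ is the multiplicity function. Two Brauer graph algebras of non-polynomial growth have derived equivalent finite Brauer coverings precisely when their values of $\rho$ agree (Theorem~\ref{thm:finite}).

Coverings reduce the representation-finite self-injective algebras to a short list of universal objects \cite{Rie}, and for Brauer tree algebras these have Dynkin type $A$ \cite{GR}. Green, Schroll and Snashall \cite{GSS} developed a covering theory for arbitrary Brauer graphs, and used towers of finite abelian coverings to remove multiplicities, loops and multiple edges. Asashiba \cite{As} allowed arbitrary groups, and so obtained coverings by infinite Brauer trees; see also Li and Liu \cite{LL}. These trees still depend on the algebra. Our theorem shows that in non-polynomial growth they form a single derived equivalence class.

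Rickard \cite{Ric} proved that finite Brauer trees without exceptional vertex are classified up to derived equivalence by their number of edges. After work of Kauer \cite{Ka}, Antipov and Zvonareva \cite{AZ} and others, Opper and Zvonareva \cite{OZ} classified all finite Brauer graphs up to derived equivalence. Li, Chen, Liu and Xing \cite{LCLX} recently showed that stable equivalence of Morita type gives the same classification. Theorem~\ref{thm:finite} is a fairly short deduction from \cite{OZ}. It also shows that the uniformization theorem cannot be obtained by lifting equivalences from finite coverings. We prove the latter directly, as a case of an infinite counterpart of Rickard's theorem: the non-amenable Brauer trees of bounded valency form exactly one class under bounded derived equivalence (Theorem~\ref{thm:trees}). We do not classify the amenable trees.

Several of the ideas we use are known. The two-term complexes and the passage to trivial extensions come from \cite{Ric}; see also \cite{Sch}. The link between non-crossing trees and type $A$ is in \cite{Ar}, and our slides are one-ended versions of Kauer's moves. Pushing a surplus of vertices to infinity is a standard device for non-amenable spaces \cite{BW,Pa,Wh}, and Theorem~\ref{thm:trees} may be compared with the results on fattened trees in \cite{BN}. The additional difficulty here is that moving vertices creates shifts in homological degree, and these must not accumulate.

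The paper is organized as follows. Section~\ref{sec:notation} fixes notation and defines bounded equivalences. In Section~\ref{sec:drawings} we obtain derived equivalences from orderings of the vertices of a tree. Section~\ref{sec:slides} applies this to local rearrangements of a tree and computes the resulting shifts in degree. In Section~\ref{sec:trees} we bring every non-amenable tree of bounded valency into a standard form by two rearrangements whose shifts cancel up to a bounded error. Section~\ref{sec:appl} contains the applications to coverings.

\section{Notation}\label{sec:notation}

Let $K$ be a field. We allow Brauer graphs to be infinite, but they are always connected and locally finite. Thus a \emph{Brauer graph} $\G$ consists of a non-empty set $H$ of half-edges, a permutation $\sigma$ of $H$ with finite orbits, a fixed-point-free involution $\iota$ of $H$ such that $\langle\sigma,\iota\rangle$ is transitive, and a function $m$ from the $\sigma$-orbits to the positive integers. The $\sigma$-orbits are the vertices and the $\iota$-orbits are the edges. We write $\bar h$ for the edge containing $h$, and call $\overline{\sigma h}$ its \emph{successor} at the vertex of $h$. We also think of $h$ as the \emph{angle} from $\bar h$ to $\overline{\sigma h}$. The orbits of $\iota\sigma$ are the \emph{Green walks}, and the size of a Green walk is its \emph{perimeter}. A Green walk passes from each angle to the next along one side of an edge.

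The $K$-category $\A_\G$ has the edges of $\G$ as objects, and is generated by arrows $a_h\colon\bar h\to\overline{\sigma h}$ for $h\in H$. If $h$ is at the vertex $x$, let $C_h$ be the path of length $m(x)\val(x)$ whose arrows are $a_h,a_{\sigma h},a_{\sigma^2h},\dots$ in this order. The relations are
\[
a_{\iota\sigma h}\circ a_h=0\qquad\text{and}\qquad C_h=C_{\iota h}\qquad(h\in H).
\]
For finite $\G$ this is the usual Brauer graph algebra, presented with a redundant loop at each truncated edge. A \emph{quantizing function} $q\colon H\to K\setminus\{0\}$ replaces the second relation by $q_hC_h=q_{\iota h}C_{\iota h}$. Unless $q$ is mentioned, we take $q=1$.

From now on, a \emph{Brauer tree} is a Brauer graph whose underlying graph is a tree and whose multiplicity function is identically one. Removing an edge from a tree leaves two \emph{branches}. We write $T_3$ for the Brauer tree in which every vertex has valency three; it is unique up to isomorphism. For a Brauer tree $T$, the space $\A_T(e,f)$ has dimension $2$ if $e=f$, has dimension $1$ if $e$ and $f$ are distinct edges with a common vertex, and is zero otherwise.

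Modules over a small $K$-category $\A$ are contravariant functors. We write $P_e=\A(-,e)$, and $\D(\A)$ for the derived category of all modules.

\begin{dfn}
Let $T$ and $T'$ be Brauer trees. A $K$-linear triangle equivalence $F\colon\D(\A_T)\to\D(\A_{T'})$ is \emph{bounded} if there is a constant $c$ such that both $F$ and $F^{-1}$ send every $P_e$, up to isomorphism, to a complex of projective modules which lies in degrees $-c,\dots,c$ and whose terms have at most $c$ indecomposable summands in total.
\end{dfn}

A composite of bounded equivalences is bounded.

\begin{lemma}\label{lem:bounded}
Let $F\colon\D(\A_T)\to\D(\A_{T'})$ be a bounded equivalence.
\begin{enumerate}
\item The trees $T$ and $T'$ are quasi-isometric.
\item $F$ restricts to equivalences between the bounded derived categories, both of all modules and of finite-dimensional modules. It induces an equivalence between the stable categories of finite-dimensional modules.
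\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{support} of a perfect complex is the union of the edges that occur in its minimal model. Since $FP_e$ is indecomposable, its support is connected, and hence has diameter at most $c$. If there is a non-zero morphism between shifts of two perfect complexes, then their supports meet.

For each $e$ choose an edge $\varphi(e)$ in the support of $FP_e$ such that $FP_e$ has a non-zero morphism to a shift of $P_{\varphi(e)}$. This is possible because the identity of $FP_e$ is non-zero. Define $\psi$ in the same way from $F^{-1}$. If $e$ and $e'$ meet, then so do the supports of $FP_e$ and $FP_{e'}$. Hence $\varphi$ is Lipschitz, and likewise $\psi$ is Lipschitz. Both $e$ and $\psi\varphi(e)$ meet the support of $F^{-1}P_{\varphi(e)}$. So $\psi\varphi$ is at bounded distance from the identity, and the same holds for $\varphi\psi$. This proves (1).

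It follows that a given edge lies in the support of $FP_e$ for only finitely many $e$. Since $H^n(F^{-1}X)(e)=\Hom(FP_e,X[n])$, the functor $F^{-1}$ preserves bounded cohomology and finite-dimensional total cohomology. So does $F$. Finally, $\A_T$ and $\A_{T'}$ are locally bounded and self-injective, so their stable categories are the quotients of their bounded derived categories by the perfect complexes, as in \cite[Theorem 2.1]{Ric}.
\end{proof}

\section{Derived equivalences arising from orderings}\label{sec:drawings}

We use the following theorem of Keller \cite[Sections 4.3 and 9]{Ke}. Let $\mathcal S$ be a small $K$-category. Let $\mathcal Y$ be a small full subcategory of $\D(\mathcal S)$ consisting of perfect complexes, with $\Hom(Y,Y'[n])=0$ for all $Y,Y'\in\mathcal Y$ and $n\ne0$. Then there is a triangle equivalence from $\D(\mathcal Y)$ to the localizing subcategory generated by $\mathcal Y$ which sends $P_Y$ to $Y$.

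\begin{dfn}
Let $T$ be a Brauer tree with vertex set $V$. A \emph{drawing} of $T$ is a total order on $V$ such that
\begin{enumerate}
\item there are no edges $\{x,y\}$ and $\{u,v\}$ with $x<u<y<v$, and
\item at each vertex $x$, the cyclic ordering of the edges is obtained by listing first the neighbours greater than $x$ and then those less than $x$, each in increasing order.
\end{enumerate}
A \emph{height function} for the drawing is a function $\delta\colon V\to\Z$ with $\delta(y)=\delta(x)+1$ for every edge $\{x,y\}$ with $x<y$.
\end{dfn}

Height functions exist because $T$ is a tree.

Let $V$ be a totally ordered set and let $\Lambda$ be its incidence category. Thus $\Lambda(x,y)=K$ for $x\le y$, and $\Lambda(x,y)=0$ otherwise. For $x<y$, let $M(x,y]$ be the cokernel of the inclusion $P_x\to P_y$. For $x<y<z$ we have an exact sequence
\begin{equation}\label{eq:triangle}
0\to M(x,y]\to M(x,z]\to M(y,z]\to0 .
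\end{equation}
The trivial extension $\triv(\Lambda)$ has morphism spaces $\Lambda(x,y)\oplus\Lambda(y,x)^*$, with the second summands forming an ideal of square zero. For a perfect complex $X$ over $\Lambda$, let $\widehat X$ be the induced complex over $\triv(\Lambda)$. Let $\D_V\subseteq\D(\triv(\Lambda))$ be the localizing subcategory generated by the complexes induced from all the $M(x,y]$. It depends only on the ordered set $V$.

Suppose that the order is a drawing of $T$ with height function $\delta$. For an edge $e=\{x,y\}$ with $x<y$, let $Y_e$ be the complex $P_x\to P_y$ over $\Lambda$, placed in degrees $\delta(x)$ and $\delta(y)$.

\begin{proposition}\label{prop:drawing}
There is a triangle equivalence $\D(\A_T)\to\D_V$ which sends $P_e$ to $\widehat{Y}_e$ for every edge $e$.
\end{proposition}

\begin{proof}
The resolution $P_x\to P_y$ shows that
\begin{align*}
\Hom(M(x,y],M(u,v])&=K\quad\text{if }x\le u<y\le v,\\
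\Ext^1(M(x,y],M(u,v])&=K\quad\text{if }u<x\le v<y,
\end{align*}
and that all other $\Hom$ and $\Ext$ groups between these modules vanish. By condition (1), there are no non-zero morphisms between shifts of $Y_e$ and $Y_f$ when $e$ and $f$ are disjoint.

Suppose that $e$ and $f$ are incident with $x$, and that $e$ equals or precedes $f$ in the list of condition (2). Then $\bigoplus_n\Hom(Y_e,Y_f[n])$ is one-dimensional. It is spanned by the chain map $\alpha_{ef}\colon Y_e\to Y_f$ which is the identity on $P_x$. If $e\ne f$, there are no non-zero morphisms of any degree in the opposite direction. The composite of two of the maps $\alpha$ at $x$ is again the identity on $P_x$, so it is one of the maps $\alpha$. Let $\mathcal G$ be the full subcategory formed by the $Y_e$.

For perfect complexes $X$ and $Y$ over $\Lambda$, adjunction and Nakayama duality give an isomorphism
\[
\Hom(\widehat X,\widehat Y)\cong\Hom(X,Y)\oplus\Hom(Y,X)^* ,
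\]
natural in $X$ and $Y$, under which the second summands compose to zero. This is the computation in \cite[Theorem 3.1]{Ric}, and it involves only finitely many elements of $V$ at a time. So the $\widehat Y_e$ have no morphisms of non-zero degree, and they form a category isomorphic to $\triv(\mathcal G)$.

We now define a functor $\A_T\to\triv(\mathcal G)$. Let $e_1,\dots,e_n$ be the list of edges at $x$. Send the arrow $e_i\to e_{i+1}$ at $x$ to $\alpha_{e_ie_{i+1}}$, and the arrow $e_n\to e_1$ to the dual basis vector $\alpha_{e_1e_n}^*$. Both cycles $C_h$ at an edge $e$ are sent to $1_e^*$. The zero relations hold because there are no morphisms between disjoint edges and because $1_e^*$ is annihilated by the image of every arrow. So the functor is well defined. It is full, and comparing dimensions shows that it is an isomorphism.

Finally, $T$ is connected. By \eqref{eq:triangle} and induction on the distance from $x$ to $y$ in $T$, every $M(x,y]$ lies in the triangulated subcategory generated by the $Y_e$. Hence the $\widehat Y_e$ generate $\D_V$, and Keller's theorem applies.
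\end{proof}

Two Brauer trees with a common drawing are therefore derived equivalent. The next example shows why we insist on boundedness.

\begin{ex}
The usual order on $\Z$ is a drawing of the line with vertices $\dots,-1,0,1,\dots$. It is also a drawing of the ray whose successive vertices are $0,1,-1,2,-2,\dots$. So the line and the ray are derived equivalent. They have different numbers of ends, so by Lemma~\ref{lem:bounded} there is no bounded equivalence between them.
\end{ex}

Drawings are easy to find. A finite Brauer tree has a single Green walk, which orders its angles cyclically. In an arbitrary Brauer tree, we order finitely many angles by the Green walk of a finite subtree that contains all edges at their vertices. Enlarging the subtree does not change the result, so we obtain a cyclic order on the set of all angles. The angles in any branch form an interval, and the branches at a vertex occur in the cyclic ordering at that vertex.

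A \emph{cut} is a choice of one angle at each vertex. It induces a cyclic order on $V$, which we make into a total order by choosing a least element. This order is a drawing. Indeed, two disjoint edges are separated by a third, so they lie in complementary intervals, which gives (1). Condition (2) follows from the order of the branches at a vertex.

\section{Slides and rearrangements}\label{sec:slides}

Let $b=\{x,z\}$ and $e=\{x,y\}$ be distinct edges of a Brauer tree such that $e$ is the successor of $b$ at $x$. The \emph{forward slide} of $b$ along $e$ detaches $b$ from $x$ and attaches it to $y$ as the successor of $e$. The position of $b$ at $z$ does not change. A \emph{backward slide} is the inverse of a forward slide.

\begin{dfn}
A \emph{round} is a possibly infinite family of slides, performed simultaneously, whose vertex sets $\{x,y,z\}$ are pairwise disjoint. Its \emph{shift function} $g\colon V\to\Z$ is defined, up to an additive constant, as follows. It takes equal values at the two ends of each edge that does not move. If $\{x,z\}$ is detached from $x$, then $g(z)-g(x)$ is $1$ for a forward slide and $-1$ for a backward slide. The shift function of a finite sequence of rounds is the sum of their shift functions.
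\end{dfn}

A round produces a Brauer tree with the same vertex set, and changes distances by a factor of at most $2$. Its inverse is a round with shift function $-g$.

\begin{proposition}\label{prop:rounds}
Suppose that $T'$ is obtained from $T$ by a finite sequence of rounds whose shift function is bounded. Then there is a bounded equivalence $\D(\A_{T'})\to\D(\A_T)$.
\end{proposition}

\begin{proof}
Consider first the forward slide above. Let $h_0$ and $h$ be the angles at $x$ before and after $b$, let $h_1$ be the angle at $y$ after $e$, and let $Z$ be the interval of angles in the branch beyond $b$. The slide replaces the consecutive sequence $h_0,Z,h,h_1$ by $h_0,h',Z,h_1$, where $h'$ is a new angle at $y$. So all angles other than $h$ keep their vertex and their cyclic order.

Now let $T'$ be obtained from $T$ by one round. Choose a cut of $T$ that avoids the angles destroyed by the slides. This is possible because a vertex loses at most one angle, and only if its valency is at least two. It is also a cut of $T'$, and it induces the same cyclic order on $V$, since the order of any three angles is computed in a finite subtree. We obtain a common drawing of $T$ and $T'$, with height functions $\delta$ and $\delta'$. Proposition~\ref{prop:drawing} gives an equivalence $F\colon\D(\A_{T'})\to\D(\A_T)$.

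We claim that $g=\delta-\delta'$ is the shift function. It is constant along the edges that do not move. Put $s(u,v)=1$ if $u<v$ and $s(u,v)=-1$ if $u>v$. If $\{x,z\}$ slides along $\{x,y\}$, then
\[
g(z)-g(x)=s(x,z)+s(z,y)+s(y,x).
\]
The cut at $x$ is not between the two edges. Hence $x,z,y$ are in cyclic order for a forward slide, and $x,y,z$ are in cyclic order for a backward slide. So the right-hand side is $1$ or $-1$ respectively, as claimed.

If an edge $f$ does not move and $v$ is an endpoint of $f$, then $FP_f=P_f[g(v)]$. If $b=\{x,z\}$ slides along $e=\{x,y\}$, then \eqref{eq:triangle} shows that the complex belonging to the new edge $\{y,z\}$ is a shift of the cone of the non-zero map between $Y_b$ and $Y_e$. Comparing the degrees of $P_y$ and $P_z$, we see that $FP_{\{y,z\}}$ has two terms, namely $P_e$ in degree $-g(y)$ and $P_b$ in degree $-g(z)$. In all cases, $FP_{f'}$ has at most two indecomposable summands, and each summand $P_f$ lies in degree $-g(v)$ for some vertex $v$ common to $f$ and $f'$.

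Now compose these equivalences for $n$ rounds with shift functions $g_1,\dots,g_n$. The image of $P_{f'}$ has at most $2^n$ summands. Each lies in a degree $-\sum_i g_i(v_i)$, where $v_n$ is an endpoint of $f'$, and where $v_i$ and $v_{i+1}$ are equal or adjacent in the tree obtained after $i$ rounds. In each of the trees, the distance from $v_i$ to $v_n$ is therefore at most $n2^n$. Since $g_i$ changes by at most one along an edge of the $i$-th tree, the degree differs from $-\sum_ig_i(v_n)$ by at most $n^22^n$. It is thus bounded by hypothesis. The same argument applies to the inverse equivalence.
\end{proof}

We next describe a way of producing sequences of rounds. A \emph{cluster} in an infinite Brauer tree is a non-empty finite set $U$ of vertices which spans a subtree. Its \emph{legs} are the edges with exactly one endpoint in $U$. Walking around the subtree orders the legs cyclically. If one leg is designated as the \emph{entrance}, the others are called \emph{exits}. The \emph{position} $p(b)$ of an exit $b$ is the number of sides of edges of the subtree that the walk passes between the entrance and $b$. Thus $0\le p(b)\le2(|U|-1)$.

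To \emph{rearrange} $U$ is to replace its subtree by any tree with cyclic orderings that has the same number of vertices, and to attach the legs to this tree in the same cyclic order. If an exit $b$ then has position $p'(b)$, its \emph{displacement} is $\disp(b)=p'(b)-p(b)$.

\begin{proposition}\label{prop:rearrange}
Let $T$ be an infinite Brauer tree of bounded valency, partitioned into clusters of bounded size. Choose a root cluster, and let the entrance of every other cluster be its leg towards the root. Suppose that every cluster is rearranged. Then the resulting tree is obtained from $T$, up to relabelling the vertices within each cluster, by a finite sequence of rounds whose shift function satisfies
\[
g(v)=\sum_b\disp(b)+O(1).
\]
Here $b$ runs over the exits of non-root clusters that lie on the path from the root to $v$, and the error is bounded independently of $v$.
\end{proposition}

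\begin{proof}
We first show that any rearrangement of one cluster $U$ is achieved by sliding edges and legs along edges inside $U$. Fix a vertex $c\in U$. If a neighbour $y\in U$ of $c$ carries another edge or leg, then one of these is next to $\{c,y\}$ in the cyclic ordering at $y$, and we slide it to $c$. This increases the valency of $c$, so we eventually reach a star with all legs at its centre. A leg can be moved past a pendant edge by two slides. We can therefore collect all pendant edges directly after one chosen leg. This normal form depends only on $|U|$ and the cyclic order of the legs, and slides are invertible, so the assertion follows.

Only finitely many configurations occur, so the number of slides needed in a cluster is uniformly bounded. The tree of clusters has bounded valency. Colour it with finitely many colours so that clusters of the same colour are at distance at least three. Slides in distinct clusters of the same colour involve disjoint sets of vertices. Treating one colour at a time, we perform all the slides in finitely many rounds.

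The shift function of a single forward slide is the indicator function of the branch $Z$ that moves. In the walk around $U$, this branch moves forward past exactly one side of an edge, and past no leg. We say that a leg of $U$ belongs to $Z$ if its outer endpoint does. If the entrance does not belong to $Z$, then the positions of the exits in $Z$ increase by one and the other positions are unchanged. If the entrance belongs to $Z$, then the positions of the exits outside $Z$ decrease by one and the other positions are unchanged. Backward slides have the opposite effect.

Let $g_U$ be the sum of the shift functions of the slides made in $U$. It is constant on the branch beyond each leg of $U$. By the previous paragraph, its value beyond an exit $b$ exceeds its value beyond the entrance by $\disp(b)$. Fix a vertex $v_0$ in the root cluster. Then
\[
g(v)-g(v_0)=\sum_U\bigl(g_U(v)-g_U(v_0)\bigr),
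\]
and only the clusters on the path from $v_0$ to $v$ contribute. The first and last contribute a bounded amount, and each of the others contributes the displacement of the exit through which the path leaves it.
\end{proof}

\section{Non-amenable Brauer trees}\label{sec:trees}

A graph of bounded valency is \emph{non-amenable} if there is some $\kappa>0$ such that every finite set $U$ of vertices is joined to its complement by at least $\kappa|U|$ edges. Among connected graphs of bounded valency, this property is invariant under quasi-isometry; see \cite[Chapter 18]{DK}. The tree $T_3$ is non-amenable.

In this section $T$ is a non-amenable Brauer tree with constant $\kappa$ and with all valencies at most $d$, unless otherwise stated. Fix an integer
\[
B\ge 1+(d+4)/\kappa .
\]
A finite branch has only one leg, so it has at most $1/\kappa$ vertices. We call a directed edge \emph{infinite} if it leads into an infinite branch. Exits are directed away from their cluster, and a cluster is \emph{full} if all its exits are infinite.

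\begin{lemma}\label{lem:piece}
Every infinite directed edge $b$ is the entrance of a full cluster with at most $B$ vertices and at least three exits.
\end{lemma}

\begin{proof}
Take the vertex to which $b$ leads, together with all finite branches hanging from it beyond $b$. This is a full cluster with at most $1+d/\kappa$ vertices, and it has an exit. Repeat the construction at an exit, and continue until there are at least $4/\kappa$ vertices. The resulting cluster is full and has at most $B$ vertices. By non-amenability it has at least four legs.
\end{proof}

Let $U$ be a cluster with exits $b_1,\dots,b_s$ in this order. Its \emph{first gap} is $p(b_1)$, its \emph{inner gaps} are the numbers $p(b_{i+1})-p(b_i)$, and its \emph{last gap} is $2(|U|-1)-p(b_s)$. The next lemma shows that the first gap, the last gap and the size can be prescribed independently, up to a bounded error.

\begin{lemma}\label{lem:growth}
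Let $b$ be an infinite directed edge, and let $\alpha,\omega\ge0$ and $n\ge(\alpha+\omega+1)B$ be integers. Then $b$ is the entrance of a full cluster $U$ such that
\begin{enumerate}
\item the first gap lies in $[\alpha,\alpha+2B]$ and the last gap lies in $[\omega,\omega+2B]$;
\item every inner gap is at most $6B$;
\item $n\le|U|<n+B$.
\end{enumerate}
\end{lemma}

\begin{proof}
We call the clusters of Lemma~\ref{lem:piece} \emph{pieces}. All gaps of a piece are at most $2B$. To \emph{expand} an exit of a full cluster is to add a piece with that entrance. This adds at most $B$ vertices, increases each of the two adjacent gaps by an amount between $1$ and $2B$, and creates new inner gaps of size at most $2B$. The other gaps do not change.

Start with a piece with entrance $b$. Expand the first exit repeatedly until the first gap is at least $\alpha$. Then expand the last exit repeatedly until the last gap is at least $\omega$. Now (1) holds, and there are at most $(\alpha+\omega+1)B\le n$ vertices. Next expand the second exit of the initial piece, then the second exit of the piece just added, and so on, for as long as there are fewer than $n$ vertices. This gives (3). It does not affect (1), since the second exit of a piece is neither its first nor its last.

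Each inner gap arises between two consecutive exits of some piece. The last exit of a piece added at the earlier of these two exits is never expanded, and neither is the first exit of a piece added at the later one. So the gap is increased at most once from each side, which gives (2).
\end{proof}

We now define the standard form. Put
\[
M=5B,\qquad D=2Md,\qquad r=3BD,\qquad N=rM,
\]
and, for $1\le i\le r$,
\[
\theta_i=(2i-1)M,\qquad t_i=\theta_i-2(i-1).
\]
Then $0<t_1<\dots<t_r<2(N-r)$. The \emph{standard cluster} is a line with $N-r+1$ vertices, with its entrance at one end and with $r$ exits in positions $t_1,\dots,t_r$. Take one copy of it with the entrance omitted, attach a new copy at each exit, and continue in this way indefinitely. The resulting Brauer tree $T(B,d)$ depends only on $B$ and $d$.

\begin{proposition}\label{prop:standard}
A tree isomorphic to $T(B,d)$ is obtained from $T$ by a finite sequence of rounds whose shift function is bounded.
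\end{proposition}

\begin{proof}
We partition $T$ into clusters and group their exits into bundles. A first rearrangement gathers each bundle at a single vertex. A second one, for a different partition, produces standard clusters. The bundles are chosen so that the two displacements cancel.

\emph{Step 1: clusters and bundles.} A \emph{bundle} consists of a list $b_1,\dots,b_k$ of infinite directed edges with $1\le k\le D$, an integer $\eps(b_j)\in[-M,M)$ for each $j$, and an integer $w\in[0,B)$ called its \emph{surplus}. Let the root cluster $U_0$ consist of one vertex and all finite branches at that vertex. The root bundle consists of the legs of $U_0$, listed in their cyclic order, with $\eps=0$ and with surplus $|U_0|-1$.

Given a bundle, we construct clusters $U_1,\dots,U_k$ with entrances $b_1,\dots,b_k$, and $r$ new bundles, which we call its children. Since $k\le D$, we can choose integers
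\[
0=r_0<r_1<\dots<r_k=r\qquad\text{with}\qquad r_j-r_{j-1}\ge3B.
\]
Write $S_j=|U_1|+\dots+|U_j|$ and $S_0=0$. We choose the $U_j$ in turn so that
\begin{equation}\label{eq:size}
Mr_j\le w+S_j<Mr_j+B .
\end{equation}
This holds for $j=0$. To obtain $U_j$, apply Lemma~\ref{lem:growth} to $b_j$ with
\[
\alpha=M-\eps(b_j),\qquad\omega=M+\eps(b_j),\qquad n=Mr_j-w-S_{j-1}.
\]
The lemma applies because $n>3BM-B\ge(2M+1)B$. Note that \eqref{eq:size} implies $|S_j-Mr_j|\le B-1$.

For an exit $b$ of $U_j$, put
\[
\pi(b)=\eps(b_j)+2S_{j-1}+p(b).
\]
The first exit of $U_j$ has $\pi(b)\in 2S_{j-1}+M+[0,2B]$, which is within $4B$ of $\theta_{r_{j-1}+1}$. The last exit has $\pi(b)\in2S_j-M-2-[0,2B]$, which is within $4B$ of $\theta_{r_j}$. From one exit to the next, $\pi$ increases by an amount between $0$ and $6B$. The intervals $I_i=[\theta_i-M,\theta_i+M)$ are consecutive, and we have $4B<M$ and $6B<2M$. Hence the values of $\pi$ on the exits of $U_j$ all lie in the intervals $I_i$ with $r_{j-1}<i\le r_j$, and each of these intervals contains at least one of them.

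For $r_{j-1}<i\le r_j$, the $i$-th child consists of the exits $b$ of $U_j$ with $\pi(b)\in I_i$. For these we set
\begin{equation}\label{eq:error}
\eps(b)=\pi(b)-\theta_i=\eps(b_j)+2S_{j-1}+p(b)-\theta_i .
\end{equation}
Exits with the same position are attached to the same vertex, so a child has at most $2Md=D$ edges. The last child has surplus $w'=w+S_k-N$, which lies in $[0,B)$ by \eqref{eq:size}. The other children have surplus $0$. Thus all the children are bundles, and we continue recursively.

Every exit becomes the entrance of a new cluster. So the clusters constructed, together with $U_0$, partition the vertices of $T$. They all have fewer than $N+B$ vertices.

\emph{Step 2: the first rearrangement.} We give every bundle a \emph{hub}, that is, a vertex which carries the edges of the bundle followed by as many pendant edges as its surplus. We rearrange $U_0$ into a star whose centre is the hub of the root bundle.

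In the notation of Step 1, we rearrange $U_j$ as follows. One vertex, the centre, carries the entrance $b_j$. In the cyclic ordering at the centre, $b_j$ is followed by edges $f_i$ for $r_{j-1}<i\le r_j$. The other end of $f_i$ is the hub of the $i$-th child, and there $f_i$ is followed by the edges of that child and then by its surplus pendant edges. All remaining vertices of $U_j$ are joined to the centre by pendant edges placed after the $f_i$. There are enough vertices for this, since
\[
|U_j|>M(r_j-r_{j-1})-B\ge(r_j-r_{j-1})+B.
\]
Only the last child can have a non-zero surplus, and its pendant edges come after all the exits. So an edge $b$ of the $i$-th child has displacement
\begin{equation}\label{eq:first}
\disp(b)=2(i-r_{j-1})-1-p(b).
\end{equation}
The new tree again has bounded valency.

\emph{Step 3: the second rearrangement.} Partition the new tree by cutting all the edges $f_i$. There is one cluster $W$ for each bundle. It consists of the hub, its $w$ surplus vertices, and the vertices of $U_1,\dots,U_k$ other than the $r$ hubs and the $w'$ surplus vertices of the children. Hence
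\[
|W|=1+w+S_k-r-w'=N-r+1,
\]
and the exits of $W$ are $f_1,\dots,f_r$. We rearrange every $W$ into the standard cluster, omitting the entrance at the root. The result is isomorphic to $T(B,d)$.

Suppose that $W$ is not the root cluster and that $r_{j-1}<i\le r_j$. Between the entrance of $W$ and $f_i$, the walk around $W$ passes both sides of $S_{j-1}-r_{j-1}$ edges, and then one side of $b_j$. So the displacement of $f_i$ in the second rearrangement is
\begin{equation}\label{eq:second}
\disp(f_i)=t_i-2(S_{j-1}-r_{j-1})-1 .
\end{equation}

\emph{Step 4: the shift function.} By Proposition~\ref{prop:rearrange}, both rearrangements are finite sequences of rounds. Up to a bounded error, the value of their combined shift function at a vertex $v$ is a sum over the generations of bundles between the root and $v$, in which each generation contributes one term \eqref{eq:first} and one term \eqref{eq:second}. Since $t_i=\theta_i-2(i-1)$, equation \eqref{eq:error} gives
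\[
\disp(b)+\disp(f_i)=\theta_i-2S_{j-1}-p(b)=\eps(b_j)-\eps(b).
\]
In the next generation, $b$ takes the place of $b_j$, so the sum telescopes. As $|\eps|\le M$, the shift function is bounded.
\end{proof}

We can now prove the counterpart of Rickard's theorem announced in the Introduction.

\begin{theorem}\label{thm:trees}
Let $T$ be any Brauer tree of bounded valency, and let $K$ be any field. There is a bounded equivalence $\D(\A_T)\to\D(\A_{T_3})$ if and only if $T$ is non-amenable.
\end{theorem}

\begin{proof}
If there is a bounded equivalence, then $T$ is quasi-isometric to $T_3$ by Lemma~\ref{lem:bounded}, and so it is non-amenable. Conversely, suppose that $T$ is non-amenable. Choose $\kappa$, $d$ and $B$ which serve for both $T$ and $T_3$. By Propositions~\ref{prop:standard} and~\ref{prop:rounds}, both $\D(\A_T)$ and $\D(\A_{T_3})$ admit bounded equivalences with $\D(\A_{T(B,d)})$.
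\end{proof}

\section{Applications}\label{sec:appl}

We now return to finite Brauer graphs. A \emph{Brauer covering} $\Delta\to\G$ is a map of half-edges which commutes with $\sigma$ and $\iota$ and preserves the numbers $m(x)\val(x)$. The connected Brauer covering graphs of \cite{GSS} are the Brauer coverings which are Galois with finite abelian group. Writing $x_h$ for the vertex of $h$, we have
\[
\rho(\G)=\frac2{|H|}\sum_{h\in H}\frac1{m(x_h)\val(x_h)} .
\]
All fibres of a Brauer covering have the same size, so $\rho$ is unchanged by finite Brauer coverings.

The condition $\rho(\G)\ge1$ says that $\sum_x(1-1/m(x))\le|\G_0|-|\G_1|$. It therefore holds in exactly three cases: a tree with at most one multiplicity greater than one; a tree with two multiplicities equal to two and the others equal to one; and a graph with exactly one cycle and all multiplicities one. Over an algebraically closed field, these are the graphs whose algebras are representation-finite or domestic, and all other Brauer graph algebras have non-polynomial growth \cite{BS,ES}. So non-polynomial growth is the condition $\rho(\G)<1$.

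\subsection{}
We first consider universal coverings.

By \cite[Proposition 6.4]{GSS}, every finite Brauer graph $\G$ has a finite abelian Brauer covering $\Delta$ with multiplicity function identically one. Let $\widetilde\G$ be the universal covering tree of the graph $\Delta$, with the lifted cyclic orderings. A vertex of $\widetilde\G$ over $x\in\G_0$ has valency $m(x)\val(x)$. Given two half-edges of $\widetilde\G$ with the same image in $\G$, there is thus a unique automorphism over $\G$ taking one to the other, obtained by extending outwards one vertex at a time. The same argument shows that $\widetilde\G$ does not depend on $\Delta$. We call $\widetilde\G$ the \emph{universal Brauer covering} of $\G$. It induces a Galois covering $\A_{\widetilde\G}\to\A_\G$; see \cite{As}.

A quantizing function $q$ on $\G$ lifts to $\widetilde\G$, where it can be removed. Indeed, as $\widetilde\G$ is a tree, there are non-zero scalars $\lambda_x$ with $\lambda_{x_h}/\lambda_{x_{\iota h}}=q_h/q_{\iota h}$ for all $h$, and we multiply one arrow at each vertex $x$ by $\lambda_x$. So $\A_{\widetilde\G}$ is also a Galois covering of every quantized Brauer graph algebra of $\G$.

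\begin{theorem}\label{thm:universal}
Let $\G$ be a finite Brauer graph and let $K$ be any field. There is a bounded equivalence
\[
\D(\A_{\widetilde\G})\longrightarrow\D(\A_{T_3})
\]
if and only if $\rho(\G)<1$. In particular, the universal Brauer coverings of any two quantized Brauer graph algebras of non-polynomial growth have equivalent bounded derived categories and equivalent stable module categories.
\end{theorem}

\begin{proof}
The tree $\widetilde\G$ has bounded valency. The fundamental group of $\Delta$ acts on it freely with finitely many orbits, so $\widetilde\G$ is quasi-isometric to this group, which is free of rank $|\Delta_1|-|\Delta_0|+1$. Hence $\widetilde\G$ is non-amenable if and only if this rank is at least two. Since $\rho(\G)=\rho(\Delta)=|\Delta_0|/|\Delta_1|$, this is the condition $\rho(\G)<1$. The result follows from Theorem~\ref{thm:trees} and Lemma~\ref{lem:bounded}.
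\end{proof}

\subsection{}
We next consider finite coverings. From now on $K$ is algebraically closed and $q=1$.

The main theorem of \cite{OZ} states that two finite Brauer graphs with at least two edges have derived equivalent algebras if and only if they have the same numbers of vertices, edges and Green walks, have the same multisets of multiplicities and of perimeters, and are either both bipartite or both not. By \cite[Theorem 1.1]{LCLX}, two Brauer graph algebras are stably equivalent of Morita type if and only if they are derived equivalent.

\begin{theorem}\label{thm:finite}
Let $\G$ and $\G'$ be finite Brauer graphs whose algebras have non-polynomial growth. Then the following are equivalent.
\begin{enumerate}
\item $\rho(\G)=\rho(\G')$.
\item There are finite Brauer coverings of $\G$ and $\G'$, with at least two edges, whose algebras are derived equivalent.
\item There are finite Brauer coverings of $\G$ and $\G'$, with at least two edges, whose algebras are stably equivalent of Morita type.
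\item There are towers of four finite abelian Brauer coverings over $\G$ and over $\G'$ whose topmost graphs have at least two edges and have derived equivalent algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (4) implies (2), and (2) is equivalent to (3) by \cite{LCLX}. If (2) holds, then the two coverings have the same number of edges and the same multiplicities, which gives (1).

Assume (1), and write $\rho<1$ for the common value. We recall some facts about a finite Brauer graph $\Delta$ with $m=1$. Attaching a disc along each Green walk gives a closed oriented surface $\Sigma_\Delta$. The classes of the Green walks span the kernel of the surjection $H_1(\Delta,\Z)\to H_1(\Sigma_\Delta,\Z)$. This kernel is a direct summand, and the relations between these classes are generated by the vanishing of their sum. A surjection from $H_1(\Delta,\Z)$ onto a finite abelian group $G$ defines a connected Brauer covering with $m=1$. In it, a Green walk of perimeter $p$ whose image in $G$ has order $o$ lifts to $|G|/o$ walks of perimeter $po$.

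We describe the tower over $\G$; the tower over $\G'$ is built in the same way. Let $\Delta^{(1)}$ be a finite abelian Brauer covering of $\G$ with $m=1$. Since $\rho<1$, its first homology has rank $s\ge2$. Let $\Delta^{(2)}$ be its covering with group $H_1(\Delta^{(1)},\Z/2)$. Every closed path in $\Delta^{(2)}$ has even length, so $\Delta^{(2)}$ is bipartite. Every Green walk of $\Delta^{(1)}$ lifts to $2^s$ or $2^{s-1}$ walks of equal perimeter. We may therefore arrange the Green walks of $\Delta^{(2)}$ in pairs of equal perimeter.

Choose an integer $P>2/(1-\rho)$ which is divisible by all perimeters occurring at the second stage of either tower. There is a homomorphism $H_1(\Delta^{(2)},\Z)\to\Z/P$ which sends the two walks in each pair of perimeter $p$ to $p$ and $-p$. Let $\Delta^{(3)}$ be the covering defined by the surjection onto its image. As $p$ has order $P/p$ in $\Z/P$, all Green walks of $\Delta^{(3)}$ have perimeter $P$.

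Let $E$ and $E'$ be the numbers of edges at the third stage of the two towers. The surface of $\Delta^{(3)}$ has Euler characteristic $E(\rho-1+2/P)<0$, so its first homology maps onto $\Z/E'$. Let $\Delta^{(4)}$ be the corresponding covering of $\Delta^{(3)}$; over $\G'$ we use $\Z/E$ instead. These last coverings do not change the perimeters. Both topmost graphs are thus bipartite, have $m=1$, and have $EE'$ edges, $\rho EE'$ vertices and $2EE'/P$ Green walks, all of perimeter $P$. By \cite{OZ} their algebras are derived equivalent, which proves (4).
\end{proof}

The hypothesis on growth is needed. A graph with one cycle and $m=1$ has $\rho=1$ and two Green walks. Its finite Brauer coverings multiply both perimeters by the same number, so the ratio of the perimeters is a further invariant.

\subsection{}
We finish by comparing the two theorems. Leighton \cite{Le} proved that two finite graphs with a common covering have a common finite covering. The corresponding statement for Brauer graph algebras up to derived equivalence is false, and the extent of its failure can be described exactly.

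\begin{corollary}
The Brauer graph algebras of non-polynomial growth form one class under bounded derived equivalence of their universal Brauer coverings. Under derived equivalence of finite Brauer coverings, in the sense of Theorem~\ref{thm:finite}, their classes are in bijection with the rational numbers strictly between $0$ and $1$.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:universal} and~\ref{thm:finite}, it remains to realize every value of $\rho$. For integers $0<a<b$, any connected graph with $a$ vertices, $b$ edges and $m=1$ has $\rho=a/b$.
\end{proof}

\end{document}
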